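# Exact approximation rates for the exponentially fading memory signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast linear functionals of the exponentially fading memory (EFM) signature of time-augmented Brownian motion, truncated at level $N$, approximate the stationary solution of a nonlinear elliptic SDE, uniformly in time. For self-similar fading rates, and under two nondegeneracy conditions, the best $L^2$ error is $N^{-s+o(1)}$. The exponent $s$ is an explicit function of the fading rate, the mean-square forgetting rate of the equation, and its moment Lyapunov function $\Lambda$. We also show that the best error among all Wiener–Volterra polynomials of degree $N$ is $N^{-p^*/4+o(1)}$, where $p^*$ is the positive zero of $\Lambda$. The EFM signature attains this exponent in the limit of slow fading. For scalar Langevin equations, every polynomial rate is achievable if and only if the potential is convex.

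## 1 Introduction

A stable nonlinear system driven by white noise produces a stationary output that depends on the whole past of its input. Wiener (1958) proposed to represent such outputs by polynomials of the input. Boyd and Chua (1985) proved that fading memory makes polynomial approximation possible, and asked how an approximation can be found from input and output data.

Abi Jaber and Sotnikov (2025) introduced a concrete family of polynomials for this purpose, the *EFM signature*. For $\widehat W_t=(t,W_t^1,\dots,W_t^d)$ and positive rates $\boldsymbol\lambda=(\lambda^0,\dots,\lambda^d)$, its coordinates of level $n$ are
$$
\widehat{\mathbb W}^{\boldsymbol\lambda,i_1\cdots i_n}_t=\int_{u_1<\dots<u_n<t}\prod_{j=1}^n e^{-\lambda^{i_j}(t-u_j)}\circ d\widehat W^{i_j}_{u_j}.
$$
They proved universality for continuous functionals on compact sets of weighted rough paths. They also showed numerically that regression on these features learns a Langevin equation from one trajectory. Neither result says how large the truncation level must be, how the rates should be chosen, or which systems are hard to learn.

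More is known on a bounded time interval. Density of signature functionals in $L^p$ was proved by Ceylan and Prömel (2025) and Chevyrev et al. (2026). Horvath et al. (2026) obtained minimax rates for integrals of smooth functions along a diffusion. Abi Jaber et al. (2026) quantify the truncation and discretisation errors of a given signature expansion, and Huschto, Podolskij and Sager (2019) bound the error of chaos expansions of SDEs. These results concern a fixed horizon. Over long times, Branicki and Majda (2013) observed that polynomial chaos performs poorly in the presence of intermittent instabilities. To our knowledge, the rate of approximation of a nonlinear stationary solution has not been determined, either for signatures or for the Wiener series.

We show that this rate is governed by the dynamics, even when all coefficients are polynomials. Let $\gamma$ be the mean-square rate at which the equation forgets its initial condition, and let $\Lambda(p)$ be the growth rate of the $p$-th moment of the Jacobian of its flow. For $\boldsymbol\lambda=(\lambda,\lambda/2,\dots,\lambda/2)$, the best error at level $N$ is $N^{-s(\lambda)+o(1)}$, where
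$$
s(\lambda)=\min\Big\{\frac{\gamma}{\lambda},\ s_1(\lambda)\Big\},\qquad 
s_1(\lambda)=\sup_{p>0}\ \min\Big\{\frac p4,\ \frac{-\Lambda(p)}{\lambda}\Big\}. \tag{1.1}
$$
Theorem 3.3 gives the precise statement. It has three consequences.

1. Truncated EFM signatures approximate nonlinear stationary solutions at a polynomial rate, uniformly in time.
2. There is a barrier $N^{-p^*/4}$, with $p^*=\sup\{p:\Lambda(p)<0\}$. It applies to every Volterra series of degree $N$, whatever its kernels.
3. The EFM signature is asymptotically optimal among these series, since $s(\lambda)\uparrow p^*/4$ as $\lambda\downarrow0$.

Several ideas in the proof are borrowed. The link between signature levels and polynomial chaos kernels is used by Horvath et al. (2026). We read a chaos expansion as a random set of times, as in Tsirelson (2004). The role of $\Lambda$ in the separation of trajectories goes back to Baxendale and Stroock (1988). For deterministic forcing, Hunt, Ott and Yorke (1997) relate the regularity of a synchronised response to Lyapunov exponents. Lemma 5.3 rests on an inequality of Lasota–Yorke type. The new step is to match these tools scale by scale: a level-$N$ signature resolves perturbations of the noise of size about $(e^{\lambda t/2}/N)^{1/2}$ at lag $t$, and no smaller ones.

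**Outline.** Section 2 discusses two examples. Section 3 states the main result. Section 4 proves direct and converse estimates for the truncated EFM signature, and Section 5 studies the stochastic flow. Section 6 combines them. Three auxiliary proofs are given in the appendices.

## 2 Motivating examples

In this section, $E^\lambda_N$ is the best $L^2$ error at level $N$ for $\boldsymbol\lambda=(\lambda,\lambda/2)$.

### 2.1 The Ornstein–Uhlenbeck process

Let $dY_t=-\theta Y_t\,dt+dW_t$. By Lemma 3.1 below, $E_N^\lambda$ is the $L^2(0,1)$ distance from $\lambda^{-1/2}x^{\theta/\lambda-1/2}$ to the polynomials of degree less than $N$. The classical Müntz formula (Borwein and Erdélyi, 1995) gives
$$
E_N^\lambda=\frac1{\sqrt{2\theta}}\prod_{k=0}^{N-1}\frac{|2\theta/\lambda-2k-1|}{2\theta/\lambda+2k+1}.
$$
This is of order $N^{-2\theta/\lambda}$, which is the memory term in (1.1) with forgetting rate $2\theta$. When $2\theta/\lambda$ is an odd integer, the error vanishes for large $N$. The same resonances are excluded in our lower bound.

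### 2.2 Langevin dynamics

The equation $dY_t=-10Y_t^5\,dt+dW_t$ of Abi Jaber and Sotnikov (2025, Section 2.2) has a convex potential. Corollary 3.4 gives the exponent $|\Lambda(2)|/\lambda$, so slow fading achieves any polynomial rate.

The double well $U(x)=\beta(x^2-1)^2$ behaves differently. A trajectory occasionally lingers at the top of the barrier, and the well into which it falls then depends sensitively on the noise. Corollary 3.4 shows that the best possible exponent tends to $1/4$ as $\beta\to\infty$. For a deep double well, accuracy $\varepsilon$ therefore requires a level close to $\varepsilon^{-4}$, however the rates are chosen.

## 3 Setting and main result

**Notations.** $W$ is a two-sided Brownian motion in $\mathbb R^d$, and $\mathcal F_{u,v}$ is generated by its increments on $[u,v]$. We write $\|\cdot\|$ for $L^2$ and Hilbert norms, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $a^\pm=\max(\pm a,0)$. Positive constants $c,C$ may change from line to line. The expression $N^{-\infty+o(1)}$ means decay faster than every power.

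### 3.1 Preliminaries on chaos expansions and signatures

Every $F\in L^2(\mathcal F_{-\infty,0};\mathbb R^m)$ has an Itô expansion
$$
F=\sum_{n\ge0}\ \sum_{I\in\{1,\dots,d\}^n}\int_{u_1<\dots<u_n<0}f_I(u)\,dW^{i_1}_{u_1}\cdots dW^{i_n}_{u_n},\qquad \|F\|^2=\sum_I\int|f_I|^2 .
$$
We use the same norm for arbitrary families of kernels. For a function $w\ge0$, let $\mathcal N_w$ multiply $f_I(u)$ by $\sum_jw(u_j)$. We write $\mathcal N_A$ when $w=\mathbf 1_A$, and $\mathcal N$ when $w=1$. Mehler's formula reads
$$
e^{-\mathcal N_\kappa}F=\mathbb E'[F(W^\kappa)],\qquad dW^\kappa_u=e^{-\kappa(u)}dW_u+\sqrt{1-e^{-2\kappa(u)}}\,dW'_u, \tag{3.1}
$$
where $\mathbb E'$ integrates out an independent copy $W'$.

Let $\mathcal S_N^{\boldsymbol\lambda}$ be the span, with coefficients in $\mathbb R^m$, of the coordinates of $\widehat{\mathbb W}_0^{\boldsymbol\lambda}$ of level at most $N$. We write $\mathcal S_N^\lambda$ when $\boldsymbol\lambda=(\lambda,\lambda/2,\dots,\lambda/2)$. Let $\mathcal S_N^0$ be the sum of the chaoses of order at most $N$. It contains every square-integrable Volterra polynomial of degree $N$, and in particular every $\mathcal S_N^{\boldsymbol\lambda}$. The distances from $F$ to these three spaces are $E_N^{\boldsymbol\lambda}(F)$, $E_N^\lambda(F)$ and $E_N^0(F)$.

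For $\lambda>0$, put $x_j=e^{\lambda u_j}$ and
$$
g_I(x)=f_I(u)\prod_j(\lambda x_j)^{-1/2},\qquad x\in\Delta_n=\{0<x_1<\dots<x_n<1\}.
$$
The map $f_I\mapsto g_I$ is an $L^2$ isometry.

**Lemma 3.1.** *$F\in\mathcal S_N^\lambda$ if and only if each $g_I$ is a polynomial of degree at most $N-|I|$, and vanishes for $|I|>N$.*

*Proof.* The process $B_x=\sqrt\lambda\int_{-\infty}^{(\log x)/\lambda}e^{\lambda v/2}dW_v$ is a standard Brownian motion on $[0,1]$, and the $g_I$ are the kernels of $F$ with respect to $B$. The EFM signature at time $0$ is the ordinary signature of $(x/\lambda,B_x/\sqrt\lambda)$. Itô and Stratonovich integrals of a word differ by integrals of shorter words, so they have the same span up to level $N$. The Itô integral of the word $0^{k_0}i_10^{k_1}\cdots i_n0^{k_n}$ has kernel proportional to $\prod_{j=0}^n(x_{j+1}-x_j)^{k_j}$, with $x_0=0$ and $x_{n+1}=1$. These products span the stated polynomials. ∎

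### 3.2 The equation and its exponents

Consider the Itô equation $dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t$ in $\mathbb R^m$, with smooth coefficients. We assume throughout:

- **(A1)** $\sigma$ and all its derivatives are bounded, and $\sigma\sigma^\top\ge c\,\mathrm{Id}$.
- **(A2)** For some $\alpha>0$, we have $\xi\cdot\nabla b(x)\xi\le(C-c\langle x\rangle^\alpha)|\xi|^2$, and $|\nabla^jb(x)|\le C_j\langle x\rangle^\alpha$ for all $j\ge1$.

Let $\phi_{u,v}$ be the stochastic flow, $\phi_t=\phi_{0,t}$ and $J_t=\nabla\phi_t$. Let $P_t$ be the semigroup and $\mathcal L$ its generator. Define
$$
M_t(p)=\sup_x\mathbb E|J_t(x)|^p,\qquad \Lambda(p)=\lim_{t\to\infty}\frac{\log M_t(p)}t,
$$
$$
D(t)=\sup_{x,y}\mathbb E|\phi_t(x)-\phi_t(y)|^2,\qquad \gamma=\liminf_{t\to\infty}\frac{-\log D(t)}t .
$$

**Lemma 3.2.** *For all $j,q\ge1$ and $T>0$:*

1. *$\sup_{t\le T}\sup_x\mathbb E|\nabla^j\phi_t(x)|^q<\infty$.*
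2. *$\sup_{t\ge0}\mathbb E\langle\phi_t(x)\rangle^q\le C\langle x\rangle^q$, and $\sup_{t\ge1}\sup_x\mathbb Ee^{q|\phi_t(x)|^2}<\infty$.*
3. *$\Lambda$ is finite, convex and continuous on $[0,\infty)$, with $\Lambda(0)=0$ and $M_t(p)\ge e^{\Lambda(p)t}$. The function $D$ is nonincreasing, and finite on $[1,\infty)$.*

The proof is in Appendix A. Our last assumption is stability:

- **(A3)** $\gamma>0$, and $\Lambda(p)<0$ for some $p>0$.

It holds if $\Lambda(1)<0$. Indeed, then $\mathbb E|\phi_{t+1}(x)-\phi_{t+1}(y)|\le CM_t(1)$, and one interpolates with the third moment.

Under (A3), the limit $Y_t=\lim_{u\to-\infty}\phi_{u,t}(x)$ exists in $L^2$ and does not depend on $x$. It is the stationary solution, and its law $\mu$ has all moments. We set $p^*=\sup\{p:\Lambda(p)<0\}\in(0,\infty]$. By convexity, the exponent (1.1) is positive and increases to $p^*/4$ as $\lambda\downarrow0$.

### 3.3 Main result

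**Theorem 3.3.** *Assume (A1)–(A3).*

1. *$E_N^0(Y_0)=N^{-p^*/4+o(1)}$. In particular, $E_N^{\boldsymbol\lambda}(Y_0)\ge N^{-p^*/4-o(1)}$ for every $\boldsymbol\lambda$ when $p^*<\infty$.*
2. *For every $\lambda>0$, we have $E_N^\lambda(Y_0)\le N^{-s(\lambda)+o(1)}$.*
3. *The limit*
$$
\lim_{N\to\infty}\frac{\log E_N^\lambda(Y_0)}{\log N}=-s(\lambda)
$$
*holds in each of the following cases:*
   - *(a) $p^*<\infty$ and $\lambda p^*<4\min\{\gamma,-\inf\Lambda\}$;*
   - *(b) $\Lambda$ is differentiable on $(0,2]$, and $\gamma/\lambda$ is not an odd integer.*

The proof is postponed to Section 6. Part 1 also identifies the Malliavin regularity of the stationary solution: $Y_0\in\mathbb D^{r,2}$ for $r<p^*/2$, and $Y_0\notin\mathbb D^{r,2}$ for $r>p^*/2$.

**Corollary 3.4.** *Let $dY_t=-U'(Y_t)\,dt+dW_t$ in $\mathbb R$, where $U$ is a polynomial of even degree at least four with positive leading coefficient. Then (A1)–(A3) hold, $\Lambda$ is differentiable on $(0,\infty)$, and*
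$$
-\Lambda(p)=\min_{\|g\|_{L^2(\mathbb R)}=1}\int\Big(\tfrac12(g'-U'g)^2+(p-1)U''g^2\Big)dx,\qquad p>0. \tag{3.2}
$$
*If $U$ is convex, then $p^*=\infty$, $\gamma=-\Lambda(2)$ and $s(\lambda)=\gamma/\lambda$. Otherwise $1<p^*<\infty$. For $U=\beta(x^2-1)^2$, we have $p^*\le1+C/\beta$.*

The proof is in Appendix C.

*Remark 3.5 (Learning from one trajectory).* By stationarity, the linear functional that is optimal at time $0$ has the same error at every time. The shift of Brownian increments is ergodic. Hence least-squares regression of $Y_t$ on a basis of the level-$N$ features over $[0,T]$ converges almost surely to this functional as $T\to\infty$. Theorem 3.3 thus describes its limiting out-of-sample error.

*Remark 3.6 (Equal rates).* Part 2 also holds for $\boldsymbol\lambda=(\lambda/2,\dots,\lambda/2)$. Indeed, $e^{\lambda u}=(e^{\lambda u/2})^2$, so the shuffle identity gives $\mathcal S_N^\lambda\subset\mathcal S_{2N}^{\boldsymbol\lambda}$.

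*Remark 3.7 (Scope).* Moment Lyapunov functions are analytic under suitable nondegeneracy conditions on the projective process; see Baxendale (2025) and Blessing et al. (2024) for noncompact state spaces. Outside cases (a) and (b) we do not claim equality in part 2. We also do not determine the exact exponent for a general vector $\boldsymbol\lambda$.

## 4 Approximation properties of the truncated EFM signature

Fix $\lambda>0$, and write $E_N=E_N^\lambda$ and $w(u)=e^{-\lambda u/2}$.

### 4.1 A direct estimate

For $y\in(0,1)$, let $\partial_y=\sum_{j:\,x_j>y}\partial/\partial x_j$ act on the kernels $g_I$. For $v\le0$, let $\mathcal D_v=-\sum_{j:\,u_j<v}\partial/\partial u_j$ act on the kernels $f_I$. In products of these operators, the index sets are held fixed.

The next lemma is a standard consequence of the theory of Jacobi polynomials; compare Braess and Schwab (2000). We include the proof because the constant must not depend on the dimension of the simplex.

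**Lemma 4.1.** *If every $g_I$ is smooth on the closed simplex and $N\ge4r$, then*
$$
E_N(F)\le\|\mathbf 1_{\mathcal N>N/2}F\|+\Big(\frac4N\Big)^r\Big(\int_{(0,1)^r}\|\partial_{y_1}\cdots\partial_{y_r}F\|^2dy\Big)^{1/2}.
$$

*Proof.* On $\Delta_n$, put $\tau_j=x_{j+1}-x_j$ and $\partial_j=\sum_{k>j}\partial/\partial x_k$ for $0\le j\le n$, and set $\partial_{ij}=\partial_i-\partial_j$. For $\theta\in\mathbb N_0^{n+1}$, let $\Pi_l^\theta$ be the projection in $L^2(\tau^\theta dx)$ onto the orthogonal polynomials of degree $l$. They form the eigenspace of the form $\sum_{i<j}\int|\partial_{ij}g|^2\tau_i\tau_j\tau^\theta dx$ with eigenvalue $l(l+n+|\theta|)$ (Dunkl and Xu, 2014, Section 5.3).

Let $\theta'=\theta+e_i+e_j$. Integration by parts along $\partial_{ij}$ against $\tau^{\theta'}$ has no boundary term. So if $g$ is $\tau^\theta$-orthogonal to all polynomials of degree at most $l$, then $\partial_{ij}g$ is $\tau^{\theta'}$-orthogonal to those of degree at most $l-1$. Hence $\partial_{ij}\Pi_l^\theta=\Pi_{l-1}^{\theta'}\partial_{ij}$, and
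$$
l^2\|\Pi_l^\theta g\|_\theta^2\le\sum_{i<j}\|\Pi_{l-1}^{\theta'}\partial_{ij}g\|_{\theta'}^2 .
$$
Iterate $r$ times from $\theta=0$, and sum over $l>N/2$. Then apply the variance bound $\sum_{i<j}\tau_i\tau_j|a_i-a_j|^2\le\sum_i\tau_i|a_i|^2$ in each of the $r$ indices. This gives
$$
\sum_{l>N/2}\|\Pi_l^0g\|^2\le\Big(\frac4N\Big)^{2r}\sum_{i_1,\dots,i_r}\int\tau_{i_1}\cdots\tau_{i_r}|\partial_{i_1}\cdots\partial_{i_r}g|^2dx .
$$
The last sum equals $\int\|\partial_{y_1}\cdots\partial_{y_r}g\|^2dy$. Sum over $|I|\le N/2$ and use Lemma 3.1. ∎

**Proposition 4.2.** *Suppose that each $f_I$ is smooth on $\{u_1\le\dots\le u_n\le0\}$, with derivatives growing at most exponentially in $|u_1|$. Suppose also that for all $k\ge0$, $R\ge1$ and $v_1,\dots,v_k\le0$,*
$$
\|e^{-\mathcal N_\kappa}\mathcal D_{v_1}\cdots\mathcal D_{v_k}F\|\le C_k\prod_{i=1}^k\frac1{1\wedge\kappa(v_i)},\qquad \kappa=w/R. \tag{4.1}
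$$
*If $s>0$ and $\|\mathcal N_w^sF\|<\infty$, then $E_N(F)\le N^{-s+o(1)}$.*

*Proof.* Put $c(y)=\min(Ry^{-1/2},R^2)$. We first prove that
$$
\|\partial_{y_1}\cdots\partial_{y_r}e^{-\mathcal N_\kappa}F\|\le C_r\prod_{k=1}^rc(y_k). \tag{4.2}
$$
The kernels of $e^{-\mathcal N_\kappa}F$ in the variables $x$ are $f_I(u)H(x)$, where
$$
H(x)=e^{-S}\prod_j(\lambda x_j)^{-1/2},\qquad S=\sum_j\kappa_j,\qquad \kappa_j=\frac1{R\sqrt{x_j}} .
$$
They are smooth on the closed simplex, because $e^{-\kappa_1}$ absorbs every power of $1/x_1$. For $K\subset\{1,\dots,r\}$, write $\partial_K=\prod_{k\in K}\partial_{y_k}$, $c_K=\prod_{k\in K}c(y_k)$ and $y_K=\max_{k\in K}y_k$.

*Step 1. Derivatives of $H$.* If $x_j>y$, then $x_j^{-1}\le c(y)\kappa_j(1+\kappa_j)$. Hence, for nonempty $K$,
$$
|\partial_K\log H|\le C\sum_{x_j>y_K}x_j^{-|K|}(1+\kappa_j)\le Cc_K(1+S)^{2|K|+1}.
$$
It follows that $|\partial_KH|\le Cc_K(1+S)^{3r}H$.

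*Step 2. Derivatives of $f_I$.* By Faà di Bruno's formula, a derivative of $x\mapsto f_I(u)$ is a sum over partitions. Each block $K$ contributes the operator $\sum_j\eta_K(u_j)\,\partial/\partial u_j$, with frozen coefficients, where
$$
\eta_K(u)=\pm(|K|-1)!\,\lambda^{-1}e^{-|K|\lambda u}\mathbf 1_{e^{\lambda u}>y_K}.
$$
This operator equals $\int\mathcal D_v\,\nu_K(dv)$, with $\nu_K=d\eta_K-\eta_K(0)\delta_0$.

Now $\mathcal D_v$ vanishes unless $u_1<v$, and in that case $S\ge\kappa(v)$. We may therefore insert the factor $\big((1+S)/(1+\kappa(v))\big)^{2r+1}$ when bounding the integrand. We claim that
$$
\int\frac{|\nu_K|(dv)}{(1\wedge\kappa(v))(1+\kappa(v))^{2r+1}}\le Cc_K. \tag{4.3}
$$
In the variable $x=e^{\lambda v}$, with $y=y_K$ and $k=|K|$, we have
$$
|\nu_K|\le C\big(\delta_1+y^{-k}\delta_y+x^{-k-1}\mathbf 1_{x>y}dx\big).
$$
The integrand is at most $\min\{R\sqrt x,(R\sqrt x)^{2r+1}\}$. So the integral is at most $CRy^{1/2-k}$ if $y\ge R^{-2}$, and at most $CR^{2k}$ otherwise. Both bounds are at most $Cc(y)^k\le Cc_K$, which proves (4.3).

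Every power of $1+S$ is bounded by $Ce^{S/2}$. Leibniz's rule, Minkowski's inequality, (4.3), and (4.1) with $2R$ in place of $R$ now give (4.2).

*Step 3. Conclusion.* We have $\int_0^1c^2=R^2(1+2\log R)$ and $w\ge1$. Lemma 4.1 therefore yields, for each $r$,
$$
E_N(e^{-\mathcal N_w/R}F)\le e^{-N/(2R)}\|F\|+C_r\Big(\frac{R\sqrt{1+2\log R}}N\Big)^r .
$$
For $R\le N^{1-\varepsilon}$, this decays faster than every power of $N$.

Take $R=N^{1-\varepsilon}$ and an integer $k\ge s$. The variable $(1-e^{-\mathcal N_w/R})^kF$ has norm at most $R^{-s}\|\mathcal N_w^sF\|$. It differs from $F$ by a fixed linear combination of $e^{-l\mathcal N_w/R}F$, $1\le l\le k$. Thus $E_N(F)\le CN^{-(1-\varepsilon)s}$. ∎

### 4.2 Two converse estimates

The first estimate says that a low-level signature has little chaos of high order in the remote past.

**Lemma 4.3.** *Let $\lambda\ge0$, $t\ge0$ and $N\ge1$. For every integer $j\ge11Ne^{-\lambda t/2}$,*
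$$
\|\mathbf 1_{\mathcal N_{(-\infty,-t]}\ge j}F\|\le E_N^\lambda(F)+e^{-j/2}\|F\|.
$$

*Proof.* The case $\lambda=0$ is immediate. Otherwise, let $G$ be the projection of $F$ on $\mathcal S_N^\lambda$, with kernels $g_I$, and set
$$
Q(x)=\sum_{|I|\ge j}\int_{x_j\le x}|g_I|^2 .
$$
By Lemma 3.1, $Q$ is a polynomial of degree at most $2N$. It vanishes to order $j$ at $0$, and $0\le Q\le\|F\|^2$ on $[0,1]$.

Write $z\in\mathbb C$ as $z=-\sinh^2\omega$. The Bernstein–Walsh inequality gives
$$
|Q(z)|\le e^{4N|\operatorname{Re}\omega|}\|F\|^2\le e^{4N\sqrt{|z|}}\|F\|^2 .
$$
Apply the maximum principle to $Q(z)/z^j$ on $|z|\le e^2x$, with $x=e^{-\lambda t}$. We obtain $Q(x)\le e^{-2j+4eN\sqrt x}\|F\|^2\le e^{-j}\|F\|^2$. ∎

**Lemma 4.4.** *Suppose that $\|F-\mathbb E[F\mid\mathcal F_{-t,0}]\|^2=e^{-\beta\lambda t+o(t)}$, where $\beta>0$ is not an odd integer. Then $E_N(F)\ge N^{-\beta-o(1)}$.*

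*Proof.* For $z\in[0,1/2]$ and $\xi=(\xi_2,\dots,\xi_n)\in\Delta_{n-1}$, set $x_1=1-(1-z)^2$ and $x_j=1-(1-z)^2(1-\xi_j)$. Define
$$
\Psi_F(z)=\big((1-z)^{|I|-1}g_I(x)\big)_{|I|\ge1}\in\bigoplus_IL^2(d\xi),\qquad \|\Psi\|_z^2=\int_0^z\|\Psi\|^2 .
$$
Since $dx=2(1-z)^{2n-1}dz\,d\xi$, we have $\|\Psi_F\|_{1/2}\le\|F\|$, and $\|\Psi_F\|_z=z^{\beta/2+o(1)}$ as $z\to0$. If $G\in\mathcal S_N^\lambda$, then $\Psi_G$ is a polynomial of degree at most $2N$.

Suppose that $E_N(F)\le N^{-s}$ along a sequence, with $s>\beta$. Choose $\varepsilon>0$ with $(1+\varepsilon)(2+\varepsilon)\beta<2s$, and put $\delta=N^{-2-\varepsilon}$. Let $G$ be the projection of $F$. The Markov–Nikolskii inequality, tested against unit vectors, gives $\sup\|\Psi_G^{(k)}\|\le C_kN^{2k+1}\|F\|$.

The Taylor polynomial $Q=\sum_{i\le l}c_iz^i$ of $\Psi_G$ therefore approximates it on $[0,\delta]$ with error at most $CN^{1-\varepsilon(l+1)}$. For a fixed large $l$, we get $\|\Psi_F-Q\|_\delta\le2N^{-s}$, and consequently
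$$
\|Q\|_z=z^{\beta/2}N^{o(1)},\qquad \delta^{1+\varepsilon}\le z\le\delta .
$$
On the other hand, $\|Q\|_z$ is comparable to $\max_i\|c_i\|z^{i+1/2}$, with constants depending only on $l$. Let $i$ attain this maximum at $z_0=\delta^{1+\varepsilon/2}$. Then $(z/z_0)^{i+1/2-\beta/2}\le N^{o(1)}$ for both values $z/z_0=\delta^{\pm\varepsilon/2}$. This forces $\beta=2i+1$, a contradiction. ∎

## 5 Properties of the stochastic flow

### 5.1 Chaos kernels and smoothing

Let $G$ be a smooth function from $\mathbb R^m$ to a Hilbert space $H$, with derivatives of polynomial growth. Set
$$
T_{u,v}G(x)=G(\phi_{u,v}(x))\in L^2(\mathcal F_{u,v};H),\qquad T^\kappa_{u,v}=e^{-\mathcal N_\kappa}T_{u,v},
$$
where $\mathcal N_\kappa$ acts on the noise in $[u,v]$. These operators compose over adjacent intervals, the target Hilbert space being enlarged each time.

Put $|G|_{j,q}=\sup_x\langle x\rangle^{-q}\sum_{i\le j}\|\nabla^iG(x)\|$. Lemma 3.2 and the chain rule give
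$$
|T^\kappa_{u,v}G|_{j,q}\le C|G|_{j,q}\quad\text{if } v-u\le1\text{ or }j=0, \tag{5.1}
$$
for every $\kappa\ge0$.

Let $V_i=\sigma_i\cdot\nabla$, where $\sigma_i$ is the $i$-th column of $\sigma$. Itô's formula gives
$$
T_{u,v}G=P_{v-u}G+\sum_i\int_u^vT_{u,t}V_iP_{v-t}G\,dW^i_t .
$$
Iterating yields the formula of Veretennikov and Krylov (1976): the kernels of $T_{u,v}G$ are $P_{u_1-u}V_{i_1}P_{u_2-u_1}\cdots V_{i_n}P_{v-u_n}G$. Since $Y_0=\phi_{u,0}(Y_u)$, the kernels of $Y_0$ are
$$
f_I(u)=\mu\big(V_{i_1}P_{u_2-u_1}V_{i_2}\cdots V_{i_n}P_{-u_n}\mathrm{id}\big). \tag{5.2}
$$
Marking $j$ of the integration times in the same formula gives
$$
\Big\|\tbinom{\mathcal N}{j}^{1/2}T_{0,1}G(x)\Big\|^2=\sum_{|I|=j}\int_{0<v_1<\dots<v_j<1}\|T_{0,v_1}V_{i_1}T_{v_1,v_2}\cdots V_{i_j}T_{v_j,1}G(x)\|^2dv .
$$
By (A1) and Lemma 3.2, it follows that
$$
\sup_x\|\mathcal N^{j/2}T_{0,1}G(x)\|\le C_j\sum_{i=1}^j\sup\|\nabla^iG\|. \tag{5.3}
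$$

**Lemma 5.1.** *Let $0<\kappa_0\le1$ and $\kappa\ge\kappa_0$ on $[u,u+1]$. Then*
$$
|T^\kappa_{u,u+1}G|_{j,q}\le C_{j,q}\,\kappa_0^{-j/2}|G|_{0,q}.
$$
*If $u\le-2$, then also $\sup_x\mathbb E|\nabla T^\kappa_{u,u+1}\phi_{u+1,0}(x)|^q\le C_q\kappa_0^{-q/2}$ for every $q\ge1$.*

*Proof.* Let $\phi^\kappa$ be the flow driven by the Brownian motion $W^\kappa$ of (3.1), and put $\sigma^\dagger=\sigma^\top(\sigma\sigma^\top)^{-1}$. We use the integration by parts of Bismut and of Elworthy and Li (1994), in the variable $W'$ only. For a vector $\xi$, define
$$
h_t=\frac{\sigma^\dagger(\phi^\kappa_{u,t}(x))\,\nabla\phi^\kappa_{u,t}(x)\xi}{(v-u)\sqrt{1-e^{-2\kappa(t)}}} .
$$
The Malliavin derivative of $\phi^\kappa_{u,v}(x)$ with respect to $W'$ in the direction $h$ is $\nabla\phi^\kappa_{u,v}(x)\xi$. Hence
$$
\nabla_\xi T^\kappa_{u,v}G(x)=\mathbb E'\Big[G(\phi^\kappa_{u,v}(x))\int_u^vh_t\cdot dW'_t\Big].
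$$
For fixed $v-u\le1$, the stochastic integral and its $x$-derivatives are $O(\kappa_0^{-1/2})$ in every $L^q$, uniformly in $x$. Hölder's inequality and Lemma 3.2 give the second assertion. Differentiating the formula gives $|T^\kappa_{u,v}G|_{i+1,q}\le C\kappa_0^{-1/2}|G|_{i,q}$. Apply this on $j$ intervals of length $1/j$ to obtain the first assertion. ∎

**Lemma 5.2.** *The kernels of $Y_0$ satisfy the regularity assumption and the bound (4.1) of Proposition 4.2.*

*Proof.* The regularity follows from (5.1), (5.2) and $\partial_tP_t=\mathcal LP_t$. In (5.2), the operator $\mathcal D_v$ inserts $\mathcal L$ at time $v$. This includes the case $v\le u_1$, since $\mu\mathcal L=0$. For $v_1\le\dots\le v_k$, the left side of (4.1) is therefore at most the $L^2(\mu)$ norm of
$$
\mathcal LT^\kappa_{v_1,v_2}\mathcal L\cdots\mathcal LT^\kappa_{v_k,0}\,\mathrm{id}.
$$
Put $\bar\kappa=1\wedge\kappa$ and $|G|_{j,q;u}=\max_{i\le j}\bar\kappa(u)^{i/2}|G|_{i,q}$. Note that $\bar\kappa$ changes by at most a factor $e^{\lambda/2}$ on a unit interval. We claim that
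$$
|T^\kappa_{u,v}G|_{j,q;u}\le C|G|_{j,q;v},\qquad |\mathcal LG|_{j,q+\alpha+1;u}\le C\bar\kappa(u)^{-1}|G|_{j+2,q;u},
$$
uniformly in $R$, $u$ and $v$. The second bound follows from (A1) and (A2). The first follows from (5.1) when $v-u\le1$. When $v-u>1$, apply (5.1) with $j=0$ on $[u+1,v]$, and then Lemma 5.1 on $[u,u+1]$.

Since $|\mathrm{id}|_{2k,1;0}\le C$ and $\mu$ has all moments, (4.1) follows. ∎

### 5.2 Mean-square regularity of the flow

Let $\varsigma=j+\beta$, with $j\in\mathbb N_0$ and $0<\beta<1$. For a Hilbert-valued function $G$, let $[G]_\varsigma$ be the $\beta$-Hölder seminorm of $\nabla^jG$, and let $\operatorname{osc}G=\sup_{x,y}\|G(x)-G(y)\|$. We use the standard interpolation inequality
$$
\sum_{i=1}^j\sup\|\nabla^iG\|\le\varepsilon[G]_\varsigma+C_\varepsilon\operatorname{osc}G, \tag{5.4}
$$
whose constants do not depend on the Hilbert space.

**Lemma 5.3.** *Regard $\phi_t$ as a function with values in $L^2(\Omega;\mathbb R^m)$. If $\theta>\max\{\Lambda(2\varsigma),-\gamma\}$, then*
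$$
[\phi_t]_\varsigma+\operatorname{osc}\phi_t\le Ce^{\theta t/2},\qquad t\ge1.
$$

*Proof.* Fix $L\ge1$. We show that
$$
[T_{0,L}G]_\varsigma\le2M_L(2\varsigma)^{1/2}[G]_\varsigma+C_L\operatorname{osc}G. \tag{5.5}
$$
The leading term of $\nabla^jT_{0,L}G(x)-\nabla^jT_{0,L}G(y)$ is
$$
\big(\nabla^jG(\phi_L(x))-\nabla^jG(\phi_L(y))\big)\big[J_L(x)^{\otimes j}\big].
$$
Its squared norm is at most $[G]_\varsigma^2\,\mathbb E\big[|\phi_L(x)-\phi_L(y)|^{2\beta}|J_L(x)|^{2j}\big]$. By Lemma 3.2, we have $\phi_L(y)-\phi_L(x)=J_L(x)(y-x)+O(|x-y|^2)$ in every $L^q$, uniformly in $x$. For $|x-y|\le\delta$ with $\delta$ small, the expectation is therefore at most $2M_L(2\varsigma)|x-y|^{2\beta}$.

The remaining terms are bounded by $C|x-y|\sum_{i=1}^j\sup\|\nabla^iG\|$. For $|x-y|>\delta$, the whole difference is bounded by $C\big(\operatorname{osc}G+\sum_{i=1}^j\sup\|\nabla^iG\|\big)$. Now (5.4) gives (5.5).

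Choose $L$ with $2M_L(2\varsigma)^{1/2}<e^{\theta L/2}$. Iterate (5.5) along $\phi_{-t-L,0}=T_{-t-L,-t}\phi_{-t,0}$, using $\operatorname{osc}\phi_t=D(t)^{1/2}\le Ce^{\theta t/2}$. ∎

### 5.3 Separation of trajectories

We first record how to pass from stationary averages to individual starting points.

**Lemma 5.4.** *For each $\varepsilon\in(0,1)$, there are $n\in\mathbb N$ and $C$ such that every bounded measurable $g\ge0$ satisfies*
$$
\sup P_ng\le C\mu(g)^{1-\varepsilon}(\sup g)^\varepsilon .
$$

*Proof.* Wang (2011, Theorem 1.1(2)) proves the following for a one-sided Lipschitz drift and a bounded, Lipschitz, uniformly elliptic square diffusion matrix. There are $q>1$ and $C$ such that
$$
(P_1g(y))^q\le P_1(g^q)(x)\,e^{C|x-y|^2}\qquad\text{for all }x,y .
$$
This applies here, because $\sigma$ and $(\sigma\sigma^\top)^{1/2}$ generate the same semigroup.

Let $0\le g\le1$, and integrate in $x$ over a ball of positive $\mu$-measure. We get $P_1g(y)\le C\mu(g)^{1/q}e^{C|y|^2}$. Lemma 3.2(2) and homogeneity then give $\sup P_2g\le C\mu(g)^{1/q}(\sup g)^{1-1/q}$. Iterate, using $\mu(P_2g)=\mu(g)\le\sup g$. ∎

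The next lemma turns large moments of the Jacobian into actual separation of two trajectories. It needs no irreducibility of the projective process.

**Lemma 5.5.** *Suppose that $\Lambda$ is differentiable at $p>0$, put $a=\Lambda'(p)$, and let $\varepsilon>0$. There is $L\ge1$ such that, for all large $T\in L\mathbb N$, one can find $x,h\in\mathbb R^m$ with $|h|=e^{-(a^++5\varepsilon)T}$ and*
$$
\mathbb P\big(|\phi_T(x+h)-\phi_T(x)|\ge e^{-(a^-+8\varepsilon)T}\big)\ge e^{(\Lambda(p)-pa-(p+1)\varepsilon)T}.
$$

*Proof.* Choose $\tau\in(0,p)$ with $\Lambda(p\pm\tau)\le\Lambda(p)\pm\tau a+\tau\varepsilon/2$. Then choose $L$ and $\iota>0$ so that
$$
M_L(q)+\iota^q\le e^{L(\Lambda(q)+\tau\varepsilon/4)},\qquad q\in\{p-\tau,\ p,\ p+\tau\}. \tag{5.6}
$$
Let $T=kL$, and pick $x$ with $\mathbb E|J_T(x)|^p\ge\frac12e^{\Lambda(p)T}$. Write $J_t=J_t(x)$, $y_i=\phi_{iL}(x)$ and $\psi_i=\phi_{(i-1)L,iL}$. Define
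$$
\rho_i=\max\{|\nabla\psi_i(y_{i-1})|,\iota\},\qquad \Pi_i=\rho_1\cdots\rho_i,\qquad c_i=\sup_{|z-y_{i-1}|\le1}|\nabla^2\psi_i(z)|,
$$
with $\Pi_0=1$. Then $|J_{iL}|\le\Pi_i$, and (5.6) bounds the moments of $\rho_i$ given the past. By Lemma 3.2 and Sobolev embedding, every moment of $c_i$ is bounded uniformly in $i$ and $x$.

*Step 1. A good event.* Let $A$ be the event on which
$$
\Pi_i\le e^{aiL+\varepsilon T}\ \text{ and }\ c_i\le e^{\varepsilon T}\ \text{ for all }i\le k,\qquad \Pi_k\ge e^{(a-\varepsilon)T},\qquad |J_T|\ge e^{-\varepsilon T}\Pi_k .
$$
We bound the contribution to $\mathbb E|J_T|^p$ of each way in which $A$ can fail. First,
$$
\mathbb E\big[\Pi_k^p;\,\Pi_i>e^{aiL+\varepsilon T}\big]\le e^{-\tau(aiL+\varepsilon T)}\,\mathbb E\big[\Pi_i^{p+\tau}(\Pi_k/\Pi_i)^p\big]\le e^{(\Lambda(p)-\tau\varepsilon/4)T}.
$$
The event $\Pi_k<e^{(a-\varepsilon)T}$ obeys the same bound, by using the moment of order $p-\tau$. So does the event $|J_T|<e^{-\varepsilon T}\Pi_k$, by using the moment of order $p$. Finally, $\mathbb P(\max_ic_i>e^{\varepsilon T})$ decays faster than every exponential in $T$, so this event is negligible by the Cauchy–Schwarz inequality.

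Thus $\mathbb E[|J_T|^p;A]\ge\frac14e^{\Lambda(p)T}$ for large $T$, and hence $\mathbb P(A)\ge\frac14e^{(\Lambda(p)-pa-p\varepsilon)T}$. For some coordinate vector $e$, the inequality $|J_Te|\ge|J_T|/\sqrt m$ holds on a subset $A'\subset A$ with $\mathbb P(A')\ge\mathbb P(A)/m$. Take $h$ parallel to $e$, with the stated length.

*Step 2. Linearisation on $A'$.* Put $z_i=\phi_{iL}(x+h)-y_i$. On $A'$ we have $|h|\Pi_i\le e^{-4\varepsilon T}$ for all $i$. Suppose that $|z_l|\le2|h|\Pi_l$ for all $l<i$. Taylor's formula gives, for large $T$,
$$
|z_i-J_{iL}h|\le\sum_{l=1}^i\frac{\Pi_i}{\Pi_l}\,c_l|z_{l-1}|^2\le4k\iota^{-1}e^{-3\varepsilon T}|h|\Pi_i\le e^{-2\varepsilon T}|h|\Pi_i .
$$
This closes the induction. At $i=k$ we obtain
$$
|z_k|\ge|h|\Pi_k\big(m^{-1/2}e^{-\varepsilon T}-e^{-2\varepsilon T}\big)\ge|h|e^{(a-3\varepsilon)T}=e^{-(a^-+8\varepsilon)T}. \qquad∎
$$

**Lemma 5.6.** *If $\Lambda$ is differentiable on $(0,2]$, then $\min_{[0,2]}\Lambda\le-\gamma$ and*
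$$
\|Y_0-\mathbb E[Y_0\mid\mathcal F_{-t,0}]\|^2=e^{-\gamma t+o(t)}.
$$

The proof is in Appendix B.

## 6 Proof of Theorem 3.3

### 6.1 The upper bound

Let $0<s<s(\lambda)$. There is $p>4s$ with $\max\{\Lambda(p),-\gamma\}<-\lambda s$. By continuity, we may assume that $\varsigma=p/2$ is not an integer. Choose $\theta$ strictly between $\max\{\Lambda(p),-\gamma\}$ and $-\lambda s$. Put $\mathcal N_k=\mathcal N_{[-k-1,-k]}$ and $G_k=\phi_{-k,0}$, so that
$$
Y_0=(T_{-k-1,-k}G_k)(Y_{-k-1}).
$$

Let $k\ge1$, and fix an integer $j>\varsigma$. Mollify $G_k$ at scale $\delta\le1$, using a kernel with sufficiently many vanishing moments. By Lemma 5.3 and (5.4), the result $G_k^\delta$ satisfies
$$
\sup\|G_k-G_k^\delta\|\le Ce^{\theta k/2}\delta^\varsigma,\qquad \sum_{i=1}^j\sup\|\nabla^iG_k^\delta\|\le Ce^{\theta k/2}\delta^{\varsigma-j}.
$$
Apply (5.3) to $G_k^\delta$ with $\delta=n^{-1/2}$. This gives
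$$
\|\mathbf 1_{\mathcal N_k\ge n}Y_0\|\le Ce^{\theta k/2}n^{-\varsigma/2},\qquad n\ge1.
$$
Since $\varsigma>2s$, we deduce that $\|\mathcal N_k^sY_0\|^2\le Ce^{\theta k}$. For $k=0$, this bound follows directly from (5.3) with $G=\mathrm{id}$.

For $\varepsilon>0$, we have $\mathcal N_w\le C\sup_ke^{(\lambda/2+\varepsilon)k}\mathcal N_k$. Therefore
$$
\|\mathcal N_w^sY_0\|^2\le C\sum_{k\ge0}e^{(\lambda s+2\varepsilon s+\theta)k},
$$
which is finite for small $\varepsilon$. Proposition 4.2 and Lemma 5.2 prove part 2. Since $E_N^0\le E_N^\lambda$, letting $\lambda\downarrow0$ gives the upper bound in part 1.

### 6.2 The lower bound caused by expansion

**Proposition 6.1.** *Let $\lambda\ge0$. Suppose that $\Lambda$ is differentiable at $p>0$, with $a=\Lambda'(p)>0$ and $\Lambda(p)\ge-\lambda p/4$. Then $E_N^\lambda(Y_0)\ge N^{-p/4-o(1)}$.*

*Proof.* Let $0<\varepsilon<\min(1,a/5)$. Take $T,x,h$ from Lemma 5.5 and $n$ from Lemma 5.4. Set
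$$
t=T-n-1,\qquad A=[-t-1,-t],\qquad \kappa=e^{-(2a-8\varepsilon)T},\qquad j=\lceil e^{(2a-9\varepsilon)T}\rceil .
$$
For a large fixed integer $r$, decompose
$$
\phi_{-t-1,0}=G+\widetilde G,\qquad G=(1-e^{-\kappa\mathcal N_A})^r\phi_{-t-1,0}.
$$
With $\psi=\phi_{-T,-t-1}$, we have $\phi_{-T,0}=G\circ\psi+\widetilde G\circ\psi$.

*The smooth part does not separate the two points.* The field $\widetilde G$ is a fixed linear combination of $T^{l\kappa}_{-t-1,-t}\phi_{-t,0}$, $1\le l\le r$. It is independent of $\psi$. By Lemmas 5.1 and 3.2, for every $q\ge1$,
$$
\|\widetilde G(\psi(x+h))-\widetilde G(\psi(x))\|_{L^q}\le C_q|h|\kappa^{-1/2}=C_qe^{-9\varepsilon T}.
$$
This difference exceeds $\frac12e^{-8\varepsilon T}$ with probability at most $C_qe^{-q\varepsilon T}$.

*The remainder is controlled by the approximation error.* The function $g(y)=\|G(y)\|^2$ is bounded uniformly in $T$, and $\mu(g)=\|(1-e^{-\kappa\mathcal N_A})^rY_0\|^2$. Split according to whether $\mathcal N_A\ge j$. Since $\kappa j\le2e^{-\varepsilon T}$, Lemma 4.3 gives
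$$
\mu(g)\le2E_N^\lambda(Y_0)^2+Ce^{-2r\varepsilon T}\qquad\text{whenever }11Ne^{-\lambda t/2}\le j .
$$
By Lemma 5.4, $\mathbb E|G(\psi(z))|^2=P_ng(z)\le C\mu(g)^{1-\varepsilon}$ for every $z$.

Combine these bounds with Chebyshev's inequality and Lemma 5.5:
$$
e^{(\Lambda(p)-pa-(p+1)\varepsilon)T}\le Ce^{16\varepsilon T}\big(E_N^\lambda(Y_0)^2+e^{-2r\varepsilon T}\big)^{1-\varepsilon}+C_qe^{-q\varepsilon T}.
$$
Choose $r$ and $q$ so large that the two error terms are negligible compared with the left side. Given $N$, take the smallest admissible $T\in L\mathbb N$, so that $\log N=(2a+\lambda/2-9\varepsilon)T+O(1)$. Since $\Lambda(p)-pa\ge-\frac p2(2a+\lambda/2)$, we obtain
$$
\liminf_{N\to\infty}\frac{\log E_N^\lambda(Y_0)}{\log N}\ge-\frac{\frac p2(2a+\lambda/2)+(p+17)\varepsilon}{2(1-\varepsilon)(2a+\lambda/2-9\varepsilon)} .
$$
Let $\varepsilon\downarrow0$. ∎

### 6.3 Conclusion

A convex function is differentiable outside a countable set. If $p>p^*$ is a point of differentiability, then $\Lambda(p)\ge0$ and $\Lambda'(p)>0$. Proposition 6.1 with $\lambda=0$ and $p\downarrow p^*$ completes part 1.

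For part 3, write $s_1=s_1(\lambda)$. Suppose first that $s_1<\gamma/\lambda$ and that $\Lambda(p')<-\lambda s_1$ for some $p'$. By the definition of $s_1$, we have $p'\le4s_1$, and every $p>4s_1$ satisfies
$$
\Lambda(p)\ge-\lambda s_1\ge-\lambda p/4 .
$$
In particular $\Lambda(p)>\Lambda(p')$, so $\Lambda'(p)>0$ wherever it exists. Proposition 6.1 with $p\downarrow4s_1$ gives the matching lower bound.

This covers case (a), since $s_1\le p^*/4$. By Lemma 5.6, it also covers case (b) when $s_1<\gamma/\lambda$. In the remaining situation $s(\lambda)=\gamma/\lambda$, and the lower bound follows from Lemmas 5.6 and 4.4. ∎

## Appendix A. Proof of Lemma 3.2

Smooth dependence on the initial point is classical under (A1) and (A2); see Cerrai (2001, Chapter 1). We verify the uniform bounds.

(1) The derivative $Z=\nabla^j\phi_t(x)$ solves the linearised equation with additional forcing. The forcing in the drift is bounded by $C\langle\phi_t\rangle^\alpha\Xi$, and the forcing in the noise by $C\Xi$. Here $\Xi$ is a sum of products of norms of lower derivatives, and $\Xi=0$ for $j=1$. For $q\ge2$, Itô's formula, (A2) and Young's inequality give, after localisation,
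$$
\frac d{dt}\mathbb E|Z|^q+c\,\mathbb E\big[\langle\phi_t\rangle^\alpha|Z|^q\big]\le C\,\mathbb E|Z|^q+C\,\mathbb E\big[\langle\phi_t\rangle^\alpha\Xi^q\big].
$$
By induction on $j$, both $\sup_{t\le T}\mathbb E|Z|^q$ and $\int_0^T\mathbb E[\langle\phi_t\rangle^\alpha|Z|^q]\,dt$ are bounded uniformly in $x$, for every $q\ge2$.

(2) Assumption (A2) gives $x\cdot b(x)\le C-c|x|^{2+\alpha}$. Hence $\mathcal L\langle x\rangle^q\le C-\langle x\rangle^q$, which proves the first bound. For $V=e^{q\langle x\rangle^2}$, we have $\mathcal LV\le C-cV(\log V)^{1+\alpha/2}$. By Jensen's inequality, $v(t)=P_tV(x)$ satisfies $v'\le C-cv(\log v)^{1+\alpha/2}$. Since $\int^\infty dv/(v(\log v)^{1+\alpha/2})<\infty$, the value $v(t)$ is bounded for $t\ge1$, independently of $x$.

(3) By the Markov property, $M_t(p)$ is submultiplicative and $D$ is nonincreasing. Hölder's inequality makes $\log M_t(p)$ convex in $p$. Liouville's formula and (2) give $\mathbb E\log\det J_t(0)\ge-Ct$, so $\Lambda(p)\ge-Cp$ by Jensen's inequality. The assertions follow. ∎

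## Appendix B. Proof of Lemma 5.6

Let $p$ minimise $\Lambda$ on $[0,2]$. Then $p>0$, $a=\Lambda'(p)\le0$ and $(2-p)a=0$. Lemma 5.5 and the monotonicity of $D$ give
$$
\liminf_{t\to\infty}t^{-1}\log D(t)\ge\Lambda(p)-pa+2a=\Lambda(p).
$$
Thus $\Lambda(p)\le-\gamma$. We next show that $D(t)=e^{-\gamma t+o(t)}$. This is already proved if $\Lambda(p)=-\gamma$, so assume that $\Lambda(p)<-\gamma'<-\gamma$.

Write $Z_t=\phi_t(x)-\phi_t(y)$, and define for $t\ge1$
$$
K_0(t)=\sup_{x,y}\mathbb E|Z_t|^p,\qquad K(t)=\sup_{x\ne y}\frac{\mathbb E|Z_t|^p}{(1\wedge|x-y|)^p}.
$$
The function $K$ is submultiplicative. Hölder's inequality and Lemma 3.2(2) give $K\ge K_0\ge c_\varepsilon D^{1+\varepsilon}$ for every $\varepsilon>0$. Hence $K(t)\ge e^{-\gamma t}$ for all $t\ge1$.

By linearisation, there are $L\ge1$ and $\delta\in(0,1)$ such that $\mathbb E|Z_L|^p\le e^{-\gamma'L}|x-y|^p$ whenever $|x-y|\le\delta$. Conditioning before the last step of length $L$, or after the first one, gives for $i\ge1$
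$$
K_0((i+1)L)\le e^{-\gamma'L}K_0(iL)+CD(iL),
$$
$$
K((i+1)L)\le e^{-\gamma'L}K(iL)+\delta^{-p}K_0(iL).
$$
Consequently,
$$
e^{-\gamma kL}\le K(kL)\le Ck^2\max_{1\le i\le k}e^{-\gamma'(k-i)L}D(iL).
$$
Fix $\eta\in(0,1)$. Since $D(t)\le e^{-\gamma t+o(t)}$, the terms with $i\le(1-\eta)k$ are exponentially smaller than the left side. By monotonicity, $D((1-\eta)kL)\ge ck^{-2}e^{-\gamma kL}$ for large $k$. Letting $\eta\downarrow0$ proves the claim.

Finally, put $g_t(y)=\|\phi_{-t,0}(y)-\int\phi_{-t,0}\,d\mu\|^2\le D(t)$. Then $\mu(g_t)=\|Y_0-\mathbb E[Y_0\mid\mathcal F_{-t,0}]\|^2$. Lemma 5.4 gives
$$
D(t+n)\le4\sup P_ng_t\le C\mu(g_t)^{1-\varepsilon}.
$$
Thus $\mu(g_t)=e^{-\gamma t+o(t)}$. ∎

## Appendix C. Proof of Corollary 3.4

Assumptions (A1) and (A2) hold with $\alpha=\deg U-2$. The measure $\mu\propto e^{-2U}dx$ is invariant, and Lemma 5.4 uses nothing else about $\mu$.

Here $J_t=\exp\big(-\int_0^tU''(\phi_v)\,dv\big)$. By the Feynman–Kac formula, $h_t(x)=\mathbb EJ_t(x)^p$ is the image of the constant $1$ under the semigroup generated by $\mathcal L-pU''$. Up to sign, this operator on $L^2(\mu)$ is unitarily equivalent to
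$$
-\tfrac12\partial_x^2+\tfrac12U'^2+(p-\tfrac12)U'',
$$
whose quadratic form is the one in (3.2). Its spectrum is discrete. Its lowest eigenvalue $e(p)$ is simple, has a positive eigenfunction $g_p$, and is analytic in $p$ by perturbation theory. Hence $\mu(h_t)$ is comparable to $e^{-e(p)t}$.

Since $U''$ is bounded below, Lemma 5.4 gives
$$
\mu(h_t)\le M_t(p),\qquad M_{t+n}(p)\le C\mu(h_t)^{1-\varepsilon}M_t(p)^\varepsilon .
$$
Therefore $\Lambda=-e$, which is (3.2). At $p=1$ the form vanishes only on multiples of $e^U$, which is not in $L^2(\mathbb R)$. So $\Lambda(1)<0$, which gives (A3) and $p^*>1$.

If $U$ is convex, then $\Lambda'(p)=-\int U''g_p^2<0$, so $p^*=\infty$. Lemma 5.6 gives $\gamma\le-\Lambda(2)$. The bound $D(t+1)\le D(1)M_t(2)$ gives the reverse inequality. Taking $p$ large in (1.1) shows that $s(\lambda)=\gamma/\lambda$.

If $U$ is not convex, a test function supported where $U''<0$ shows that $\Lambda(p)>0$ for large $p$.

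For the double well, take $g=\chi e^U$, where $\chi$ is smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. On this support $U''\le-\beta$. For $p>1$, the form equals
$$
\int\Big(\tfrac12\chi'^2+(p-1)U''\chi^2\Big)e^{2U}dx\le e^{2U(1/4)}\Big(C-\frac{(p-1)\beta}2\Big).
$$
This is negative for $p>1+2C/\beta$. ∎

## References

- E. Abi Jaber, D. Bastide, R. Pécheul and C. Rey (2026). Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087.
- E. Abi Jaber and D. Sotnikov (2025). Exponentially fading memory signature. arXiv:2507.03700.
- P. H. Baxendale (2025). Moment stability and large deviations for random dynamical systems on non-compact manifolds. arXiv:2507.16092.
- P. H. Baxendale and D. W. Stroock (1988). Large deviations and stochastic flows of diffeomorphisms. *Probab. Theory Related Fields* 80.
- A. Blessing, A. Blumenthal, M. Breden and M. Engel (2024). Detecting random bifurcations via rigorous enclosures of large deviations rate functions. arXiv:2408.12556.
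- P. Borwein and T. Erdélyi (1995). *Polynomials and Polynomial Inequalities*. Springer.
- S. Boyd and L. O. Chua (1985). Fading memory and the problem of approximating nonlinear operators with Volterra series. *IEEE Trans. Circuits Syst.* 32.
- D. Braess and C. Schwab (2000). Approximation on simplices with respect to weighted Sobolev norms. *J. Approx. Theory* 103.
- M. Branicki and A. J. Majda (2013). Fundamental limitations of polynomial chaos for uncertainty quantification in systems with intermittent instabilities. *Commun. Math. Sci.* 11.
- S. Cerrai (2001). *Second Order PDE's in Finite and Infinite Dimension*. Lecture Notes in Math. 1762, Springer.
- M. Ceylan and D. J. Prömel (2025). Global universal approximation with Brownian signatures. Preprint.
- I. Chevyrev, E. Ferrucci, D. Lee, T. Lyons, H. Oberhauser and N. Tapia (2026). Orthogonal polynomials on path-space. arXiv:2602.18808.
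- C. F. Dunkl and Y. Xu (2014). *Orthogonal Polynomials of Several Variables*, 2nd ed. Cambridge University Press.
- K. D. Elworthy and X.-M. Li (1994). Formulae for the derivatives of heat semigroups. *J. Funct. Anal.* 125.
- B. Horvath, W. Su, W. Su, B. Wang and R. Zhang (2026). How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865.
- B. R. Hunt, E. Ott and J. A. Yorke (1997). Differentiable generalized synchronization of chaos. *Phys. Rev. E* 55.
- T. Huschto, M. Podolskij and S. Sager (2019). The asymptotic error of chaos expansion approximations for stochastic differential equations. arXiv:1906.01209.
- B. Tsirelson (2004). Nonclassical stochastic flows and continuous products. *Probab. Surveys* 1.
- A. Yu. Veretennikov and N. V. Krylov (1976). On explicit formulas for solutions of stochastic equations. *Math. USSR-Sb.* 29.
- F.-Y. Wang (2011). Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. *Ann. Probab.* 39, 1449–1467.
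- N. Wiener (1958). *Nonlinear Problems in Random Theory*. MIT Press.
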